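\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\leff}{\lambda_{\rm eff}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Rolling with the Kicks: the Spinning Chameleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A chameleon with a runaway potential is kicked whenever a Standard Model species becomes non-relativistic, and it hits the steep part of the potential so hard that perturbation theory fails. A DBI kinetic term has been proposed as a cure. We show that it only delays the collision, and then give a model in which the collision does not happen. The chameleon is made the modulus of a complex scalar with a canonical kinetic term and a tiny quartic coupling. Its conserved charge and the Friedmann constraint confine it between two explicit bounds, for every kick function, every matter coupling $\beta$ and all charged homogeneous data. A charge-to-entropy ratio of $10^5$ keeps it off the steep part of the potential until today. A second, fully non-linear estimate limits the energy that the kicks can put into oscillations and inhomogeneous fluctuations. It yields an open set of homogeneous solutions that remain weakly coupled from an initial temperature as high as $10^9\,{\rm GeV}/\beta$ to the present. These respect nucleosynthesis, and the model retains the laboratory profiles of the original chameleon. All results are analytic.}

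\begin{document}
\maketitle

\section{Introduction}
\label{intro}

Light scalars appear in many theories of dark energy and in most attempts to modify gravity. If such a field couples to matter at least as strongly as the graviton does, the force it carries must be hidden from local experiments. The chameleon \cite{cham} hides it by becoming heavy in dense surroundings. Matter follows the geodesics of $\tilde g_{\mu\nu}=A^2(\phi)g_{\mu\nu}$, and the scalar has a runaway potential $W$, with
\begin{equation}
A(\phi)=e^{\beta\phi/\mpl},\qquad W(\phi)=\frac{M^{4+n}}{\phi^n},\qquad \beta,n>0 .
\end{equation}
We take $M$ to be at or below the dark energy scale, $2.4$ meV. Laboratory searches probe this model at couplings ranging from $\beta\sim1$ to many orders of magnitude above it \cite{tests}. We call the region $\phi\lesssim M$ the \emph{wall}.

The scalar is sourced by the trace $\sigma=\rho-3p$ of the Einstein frame fluid. In the radiation era, $\Sigma=\sigma/\rho$ rises to as much as ${\cal O}(0.1)$ each time the temperature passes a particle mass, and these \emph{kicks} push the field towards the wall \cite{brax}. Erickcek, Barnaby, Burrage and Huang \cite{kick1,kick2} found that for $\beta\gtrsim2$ the field surfs a kick at constant Jordan frame temperature until it gets there. It arrives with $|\dot\phi|\gg M^2$, and the rebound creates quanta far too energetic for the effective field theory (EFT) to describe.

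Padilla, Platts, Stefanyszyn, Walters, Weltman and Wilson \cite{dbi} proposed a Dirac-Born-Infeld (DBI) kinetic term, which imposes a speed limit $|\dot\phi|<\Lambda^2$. Using a fixed point analysis and simulations of the electron kick, both with the potential neglected, they found that $\Lambda\lesssim{\rm MeV}/\sqrt\beta$ removes the surfer. A field that starts below $0.1\mpl/\beta$ can then get through Big Bang Nucleosynthesis (BBN) without a collision. Other remedies change the wall itself. Miller and Erickcek \cite{quartic} replaced the runaway potential by a pure quartic, for which particle production is mild, and Chen et al.\ \cite{chen} suggested that an $R^2$ term may soften the rebound in $F(R)$ gravity. A primordial magnetic field can bring the chameleon to its minimum earlier \cite{mota}, although it still bounces off the wall. We know of no proposal that keeps the runaway potential and has been shown to stay calculable from before the first kick until today.

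Our proposal rests on the observation that a particle moving in a plane almost never hits a given point. We let $\phi$ be the modulus of a complex field $\Phi=\phi e^{i\theta}$, with action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\mpl^2}{2}R-\frac12|\partial\Phi|^2-V(\phi)\right]+S_m[\tilde g_{\mu\nu},\psi],
\qquad V=V_0+W(\phi)+\frac\kappa4\phi^4 .
\label{action}
\end{equation}
Here $V_0\ge0$ is the dark energy and $\kappa\ge0$ is very small. The wall is now a small disc around the origin. Since the kicks act radially, they cannot change the angular momentum of $\Phi$, and this angular momentum makes the field miss the disc. The quartic term limits the size of the orbit and makes it stable.

We establish two main results. The first, eq.~(\ref{twosided}), is an exact two-sided bound on $\phi$. It includes the potential and the back-reaction on the expansion, and holds for any $\beta$ and any kicks. The second, eq.~(\ref{master}), bounds the departure from a circular orbit without linearising and without assuming that $\Phi$ is homogeneous. Together they give a controlled history for $\beta$ up to about $10^6$ if we start at 1 TeV, and about $10^{11}$ if we start at 10 MeV as in \cite{dbi}.

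Several of the ingredients are familiar. Rotating scalars and their centrifugal barrier go back to Affleck and Dine \cite{AD} and to spintessence \cite{spin,suarez}, and their tendency to fragment in shallow potentials is known \cite{kasuya}. Combining energy and charge to prove stability is a standard method \cite{GSS}. A second field has also been used to provide screening in the first place \cite{axio}. What is new is the use of a conserved charge to solve the kick problem, together with the estimates showing that it does so.

In Section \ref{sec:quantum} we describe the model and identify the parameter that controls its loops. In Section \ref{sec:crash} we explain why a speed limit is not enough. Section \ref{sec:spin} derives the two bounds, applies them to the thermal history and checks that screening survives. Section \ref{sec:concl} contains our conclusions.

\section{Spin and Quantum Corrections}
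\label{sec:quantum}

The action (\ref{action}) is invariant under constant shifts of $\theta$, so
\begin{equation}
\nabla_\mu(\phi^2\nabla^\mu\theta)=0 .
\end{equation}
Matter does not source $\theta$. For $\kappa=0$, every solution of the original chameleon is a solution of (\ref{action}) with constant phase.

For $\beta\phi\ll\mpl$ the field moves in the effective potential $U=V+\beta\sigma\phi/\mpl$. Define
\begin{equation}
\leff=\kappa+\left(\frac M\phi\right)^{n+4}+\frac{\beta\sigma}{\mpl\phi^3}.
\label{leff}
\end{equation}
Each term in $U$ is a power of $\phi$. The $j$th derivatives of $U$ with respect to the Cartesian components of $\Phi$ are therefore bounded by $\leff\phi^{4-j}$, up to factors depending on $j$ and $n$. In particular, the one-loop potential is of order $\leff^2\phi^4/64\pi^2$, against tree level terms of order $\leff\phi^4$. Scalar loops are under control when $\leff\ll1$, which is essentially the criterion of \cite{UHK}. A real chameleon that reaches the wall with kinetic energy density $K$ turns around at $W\simeq K$, where
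\begin{equation}
\leff\gtrsim(K/M^4)^{1+4/n}.
\label{turn}
\end{equation}
Any arrival with $K\gg M^4$ is thus a loss of control.

Scalar loops renormalise $\kappa$ only at order $\kappa^2$, so they do not spoil its smallness. Matter loops generate a potential proportional to $A^4$, which is a Jordan frame cosmological constant \cite{dbi}. We assume that it has been tuned away.

To see why we want $\kappa>0$, neglect the expansion and consider a circular orbit of frequency $\nu$, with $\nu^2=U_{,\phi}/\phi$. Writing $\Phi=e^{i\nu t}(\phi+\xi_1+i\xi_2)$, we find
\begin{equation}
\ddot\xi_1-2\nu\dot\xi_2+(k^2+m^2)\xi_1=0,\qquad \ddot\xi_2+2\nu\dot\xi_1+k^2\xi_2=0,
\end{equation}
where
\begin{equation}
m^2=U_{,\phi\phi}-\frac{U_{,\phi}}\phi=n(n+2)\frac W{\phi^2}+2\kappa\phi^2-\frac{\beta\sigma}{\mpl\phi}.
\label{m2}
\end{equation}
The two squared frequencies are real, with sum $2k^2+m^2+4\nu^2$ and product $k^2(k^2+m^2)$. There is an exponentially growing mode precisely when $m^2<0$. An orbit held together by the matter coupling alone would therefore fragment, as in \cite{kasuya}, and the quartic term prevents this.

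\section{Crashing Chameleon}
\label{sec:crash}

We first show that the DBI chameleon has two limitations: its own validity conditions restrict $\beta$ more tightly than was estimated in \cite{dbi}, and it eventually hits the wall. In terms of the momentum $\Pi=\gamma\dot\phi$, with $\gamma=(1-\dot\phi^2/\Lambda^4)^{-1/2}$, its equation of motion is
\begin{equation}
\dot\Pi+3H\Pi=-W_{,\phi}-\frac{\beta\sigma}{\mpl}.
\label{dbieom}
\end{equation}
As in \cite{dbi}, we neglect $W_{,\phi}$ until the field reaches the minimum of its effective potential.

Extrinsic curvature corrections to the DBI action are negligible when $\gamma H|\dot\phi|\ll\Lambda^3$ and $\gamma^3|\ddot\phi|\ll\Lambda^3$ \cite{dbi}. These two quantities are exactly $H|\Pi|$ and $|\dot\Pi|$. By (\ref{dbieom}), one of them is at least $\beta\sigma/4\mpl$. Validity therefore requires $\Lambda^3\gg\beta\sigma/4\mpl$. The weaker condition $\Lambda\gg H$, which leads to the range $\beta\ll10^{21}$ quoted in \cite{dbi}, assumes $\gamma\sim1$. Combining our condition with $\Lambda\lesssim{\rm MeV}/\sqrt\beta$ gives
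\begin{equation}
\beta^{5/2}\ll\frac{4\mpl\,{\rm MeV}^3}{\sigma}.
\label{dbirange}
\end{equation}
At $T=10$ MeV the electrons alone give $\sigma\simeq m_e^2T^2/6\simeq4\,{\rm MeV}^4$, so $\beta\ll10^9$. At $T=100$ GeV, where $\Sigma\sim10^{-2}$ and $\sigma\sim3\times10^7\,{\rm GeV}^4$, we need $\beta\ll10$.

Now follow the field beyond BBN in the standard expansion history. Take $\beta\ge1$ and $\Lambda\gg2.4$ meV, and release the field from rest at $\phi\le0.1\mpl/\beta$, early enough that the initial time can be neglected. Cold matter ensures that $\sigma\ge\rho_m$, where $\rho_m\propto a^{-3}$. Integrating (\ref{dbieom}) gives
\begin{equation}
-\Pi(t)\ge\Pi_0(t)\equiv\frac{\beta\rho_mt}{\mpl}.
\end{equation}
The function $\Pi_0$ decreases with time, and $|\dot\phi|=\Lambda^2|\Pi|/\sqrt{\Lambda^4+\Pi^2}\ge\min(\Lambda^2,|\Pi|)/\sqrt2$. Up to the time of arrival we must therefore have
\begin{equation}
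\frac t{\sqrt2}\min\left(\Lambda^2,\Pi_0(t)\right)\le\frac{0.1\mpl}\beta .
\label{arrival}
\end{equation}
Between matter-radiation equality and today, $\rho_mt^2>0.4\mpl^2$, and today $\Lambda^2t\gg\mpl$. Hence (\ref{arrival}) fails today, and the field has already arrived.

At arrival, either $\Pi_0\ge\Lambda^2$, or (\ref{arrival}) gives $\rho_mt^2<0.15\mpl^2$. In the second case the arrival precedes equality, so $\Pi_0\ge\Pi_0(t_{\rm eq})\simeq0.45\beta\,{\rm eV}^2$. In both cases the kinetic energy satisfies
\begin{equation}
K=\Lambda^2\sqrt{\Lambda^4+\Pi^2}-\Lambda^4\ge(\sqrt2-1)\min(\Lambda^4,\Pi^2)\gg M^4 .
\end{equation}
At the turning point $\gamma=1$, so the DBI terms do not weaken the interactions there, and (\ref{turn}) applies. The speed limit postpones the collision but does not prevent it.

\section{Spinning Chameleon}
\label{sec:spin}

We now return to (\ref{action}). We begin with a bound that holds on every charged homogeneous solution. We then estimate the response to the kicks, and use that estimate to follow nearly circular orbits to the present day.

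\subsection{Homogeneous Analysis}
\label{sec:hom}

In a flat, expanding FLRW universe the charge $Q=a^3\phi^2\dot\theta$ is constant, and we take $Q>0$. The Einstein equations are
\begin{align}
3\mpl^2H^2&=\rho+\frac12\dot\phi^2+\frac{Q^2}{2a^6\phi^2}+V(\phi),\label{fried}\\
-2\mpl^2\dot H&=\rho+p+\dot\phi^2+\frac{Q^2}{a^6\phi^2}.\label{ray}
\end{align}
We assume only that matter obeys the dominant energy condition, $|p|\le\rho$. Every term on the right of (\ref{fried}) is then non-negative, so none can exceed $3\mpl^2H^2$. Applying this to the centrifugal and quartic terms gives
\begin{equation}
\phi_-(t)\equiv\frac{Q}{\sqrt6\,\mpl a^3H}\ \le\ \phi(t)\ \le\ \left(\frac{12\mpl^2H^2}\kappa\right)^{1/4}\equiv\phi_+(t).
\end{equation}
Comparing (\ref{ray}) with (\ref{fried}), we also have
\begin{equation}
-3H^2\le\dot H\le0 .
\label{Hdot}
\end{equation}
Thus $H$ never increases and $a^3H$ never decreases, so both $\phi_-$ and $\phi_+$ are non-increasing. For any $t_1<t_2$ it follows that
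\begin{equation}
\boxed{\ \phi_-(t_2)\le\phi(t)\le\phi_+(t_1)\qquad\text{for all }t_1\le t\le t_2 .\ }
\label{twosided}
\end{equation}
Neither $\beta$ nor $\Sigma$ appears. The result holds for any non-negative $W$, including the exponential potential of \cite{brax,kick2}, and the lower bound also holds for $\kappa=0$.

The lower bound says that a single condition at a late time excludes a collision at all earlier times. Let $s$ be the Jordan frame entropy density, ${\cal S}=(aA)^3s$ the conserved comoving entropy, and $Y=Q/{\cal S}$. The present values $s=2.2\times10^{-11}\,{\rm eV}^3$ and $\sqrt6\mpl H_0=8.6\times10^{-6}\,{\rm eV}^2$ give
\begin{equation}
\phi(t)\ge2.5\times10^{-6}\,Y\ {\rm eV}\qquad\text{at all times up to today}.
\label{today}
\end{equation}
For $Y\ge10^5$ the field has never been below $100M$, and the wall has never contributed more than $10^{-2(n+4)}$ to $\leff$.

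Much less charge is needed to survive the kicks themselves. In a radiation dominated universe with $A\simeq1$ we have $\phi_-=Ys/\sqrt{2\rho}\ge YT$. So $Y\ge3\times10^{-5}$ keeps $\phi>100M$ down to $T=10$ keV, after the end of BBN. The matter term in (\ref{leff}) is also controlled. For $p\ge0$ it is at most $3\beta\mpl H^2/\phi_-^3$, which is $\lesssim\beta T/(Y^3\mpl)$ in the radiation era and then grows to only about $10^{-21}\beta/Y^3$ today.

The upper bound disposes of the surfer. The Jordan frame temperature depends only on $aA$, and
\begin{equation}
\ln\frac{(aA)(t_2)}{(aA)(t_1)}\ge\ln\frac{a(t_2)}{a(t_1)}-\frac{\beta\phi_+(t_1)}{\mpl}.
\label{nosurf}
\end{equation}
After $t_1$, the temperature can stall for at most $\beta\phi_+(t_1)/\mpl$ e-folds. The same number bounds the change in $\ln A$, and hence in the particle masses, due to all later kicks combined.

\subsection{Response to the Kicks}
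\label{sec:response}

We next bound the energy that the kicks can transfer to radial oscillations and to fluctuations. We allow $\Phi$ to be any smooth solution on a periodic box, with spatial averages denoted by $\av{\cdot}$. The metric and the comoving matter distribution are kept homogeneous. For homogeneous $\Phi$ this is no approximation, and $a(t)$ may be the exact solution of (\ref{fried}).

Let $\chi=a\Phi$ and $r=|\chi|$, and let a prime denote a derivative with respect to conformal time $\eta$. The field equation becomes
\begin{equation}
\chi''-\nabla^2\chi+\kappa r^2\chi=\frac{a''}a\chi-f\,\frac\chi r,\qquad
f(r,\eta)=a^3\left(W_{,\phi}+\frac{\beta\sigma}{\mpl}\right),
\label{chi}
\end{equation}
where we retain the dependence of $\sigma$ on $\phi=r/a$. The charge $Q=\av{{\rm Im}\,\bar\chi\chi'}$ is conserved. Without the right hand side, the circular orbit of charge $Q$ is $\chi=r_0e^{i\omega\eta}$, with
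\begin{equation}
Q=\sqrt\kappa\,r_0^3,\qquad\omega=\sqrt\kappa\,r_0 .
\end{equation}
Its physical radius is $\phi_*=r_0/a$. We measure the distance from this orbit by the number $u\ge0$ defined through
\begin{equation}
\kappa r_0^4u^2=\av{\frac12|\chi'-i\omega\chi|^2+\frac12|\nabla\chi|^2+\frac\kappa4(r^2-r_0^2)^2}.
\label{udef}
\end{equation}

At each time, let $I$ be an interval containing $r_0$ and all the values taken by $r$. Over a period starting at $\eta_i$, define
\begin{equation}
\ell=\frac{\sup_\eta\sup_I|f|}{\kappa r_0^3},\qquad
\tau=\frac1{\kappa r_0^3}\int\sup_I|\partial_\eta f|\,d\eta,\qquad
\epsilon=\frac1\omega\int\left|\frac{a''}a\right|d\eta ,
\end{equation}
where $\partial_\eta$ acts at fixed $r$. Provided $\epsilon<1/\sqrt2$, we claim that throughout the period
\begin{equation}
\boxed{\ u\le\frac{u_i+4\ell+2\tau+\sqrt2\,\epsilon}{1-\sqrt2\,\epsilon},\ }
\label{master}
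\end{equation}
whatever the initial value $u_i$. The bound depends on the total variation of the force, and does not grow with the number of rotations.

To prove it, let $E=\av{\frac12|\chi'|^2+\frac12|\nabla\chi|^2+\frac\kappa4r^4}$. Expanding the squares in (\ref{udef}) gives
\begin{equation}
\kappa r_0^4u^2=E-\omega Q+\tfrac14\kappa r_0^4=E-\tfrac34\kappa r_0^4 .
\label{excess}
\end{equation}
From (\ref{chi}), $E'=(a''/a)\av{rr'}-\av{fr'}$. Setting $P(r,\eta)=\int_{r_0}^rf(\hat r,\eta)\,d\hat r$, we obtain
\begin{equation}
\left(\kappa r_0^4u^2+\av P\right)'=\av{\partial_\eta P}+\frac{a''}a\av{rr'}.
\label{balance}
\end{equation}
The last term in (\ref{udef}) and the Cauchy--Schwarz inequality give $\av{|r^2-r_0^2|}\le2ur_0^2$. Hence $\av{|r-r_0|}\le2ur_0$ and $\av{r^2}\le(1+u)^2r_0^2$. Using also $rr'={\rm Re}\,\bar\chi(\chi'-i\omega\chi)$ and the first term in (\ref{udef}), we find
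\begin{equation}
|\av P|\le2ur_0\sup_I|f|,\qquad
|\av{\partial_\eta P}|\le2ur_0\sup_I|\partial_\eta f|,\qquad
|\av{rr'}|\le\sqrt2\,u(1+u)\frac{\kappa r_0^4}\omega .
\end{equation}
Now integrate (\ref{balance}) up to the time at which $u$ takes its maximum $\bar u$. This gives
\begin{equation}
\bar u^2\le u_i^2+2\ell(u_i+\bar u)+2\tau\bar u+\sqrt2\,\epsilon\,\bar u(1+\bar u).
\end{equation}
Using $u_i\le\bar u$ and dividing by $\bar u$ yields (\ref{master}).

We now bound the contribution of matter to $\ell$ and $\tau$ without choosing a kick function. We take matter to consist of dust and an adiabatic plasma at zero chemical potential, with $0\le p\le\rho/3$ and sound speed $0\le c_s^2\le1/3$. The number of entropy degrees of freedom lies in the Standard Model range $3.9\le g_s\le106.75$.\footnote{We neglect neutrino masses. After decoupling, the neutrinos carry a fixed share of the entropy and no trace, which does not affect (\ref{mubound}).} Write $z=\beta\phi/\mpl$ and $x=\ln(aA)$, and let $\mu(x)$ be the Jordan frame trace per unit entropy. Since $\sigma=A^4\mu s$, the matter part of $f$ and its derivative are
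\begin{equation}
f_m=\frac{\beta{\cal S}}{\mpl}e^z\mu,\qquad
\partial_\eta f_m=aH\,\frac{\beta{\cal S}}{\mpl}e^z\left[(1-z)\frac{d\mu}{dx}-z\mu\right].
\label{fm}
\end{equation}
Dust contributes a constant $\mu_m\simeq0.5$ eV to $\mu$. For the plasma, the Jordan frame density and entropy obey $d\tilde\rho/dx=-3Ts$ and $ds/dx=-3s$, so its contribution $\mu_r$ satisfies $d\mu_r/dx=3[\mu_r-(1-3c_s^2)T]$. Both $\mu_r$ and $(1-3c_s^2)T$ lie between $0$ and $T$. Therefore
\begin{equation}
0\le\mu\le T+\mu_m,\qquad|d\mu/dx|\le3T .
\label{mubound}
\end{equation}

Let the initial temperature be $T_i\ge10$ MeV, and suppose that $z\le10^{-2}a_i/a$ on $I$. Entropy conservation gives $T\le e^{0.01}T_i$ and $T\le3.02\,e^{0.01}T_ia_i/a$, where we used $(106.75/3.9)^{1/3}<3.02$. Inserting these bounds and (\ref{mubound}) into (\ref{fm}), and integrating with $aH\,d\eta=d\ln a$, we get
\begin{equation}
\ell_m\le1.04D,\qquad\tau_m\le9.3D,\qquad D\equiv\frac{\beta{\cal S}T_i}{\mpl\kappa r_0^3}\le\frac{\beta\phi_{*i}}{\mpl\Omega}.
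\label{D}
\end{equation}
Here $\Omega=\frac34\kappa\phi_{*i}^4/\rho_i$ is the initial energy of the circular orbit relative to that of the plasma, and the last step uses $\rho+p\le4\rho/3$. All the kicks together therefore add at most $23D$ to the numerator of (\ref{master}).

The wall contributes $f_W=-nM^{4+n}a^{n+4}/r^{n+1}$, which is monotonic in time. If $r\ge r_0/2$ on $I$, then
\begin{equation}
\ell_W,\ \tau_W\le2^{n+1}\left(\frac{\phi_v}{\phi_*}\right)^{n+4},\qquad\phi_v\equiv M\left(\frac n\kappa\right)^{1/(n+4)},
\label{wall}
\end{equation}
where $\phi_v$ is the minimum of $V$ and $\phi_*$ is evaluated at the end of the period. If we assume only that $\phi\ge M$, we find instead
\begin{equation}
\ell_W\le\frac{nM^3}{\kappa\phi_*^3},\qquad\tau_W\le\frac{n+4}3\,\frac{nM^3}{\kappa\phi_*^3}.
\label{wall2}
\end{equation}

\subsection{A Complete History}
\label{sec:history}

To obtain definite numbers, take $n=1$, $\beta\ge1$, $\Omega=10^{-2}$ and $T_i\ge10$ MeV, and let
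\begin{equation}
\left(\frac{2.5\times10^4\,\beta T_i}{\mpl}\right)^4\le\kappa\le10^{-20}.
\label{window}
\end{equation}
We shall show that every homogeneous solution with $u_i\le1/4$ has $\phi>16M$ and $\leff<10^{-6}$ from $T_i$ until today. Let $t_f$ be the time at which $\phi_*$ has fallen to $5\phi_v$, or the present time if that comes first.

Consider first $t\le t_f$, and suppose that $u\le3/8$ up to some time. For a homogeneous field, (\ref{udef}) gives $|r^2-r_0^2|\le2ur_0^2$, so we may take $I=[r_0/2,2r_0]$. We estimate the contributions to (\ref{master}) in turn.

Since $\rho_i\le35.2\,T_i^4$, we have $\phi_{*i}\le0.83\,\kappa^{-1/4}T_i$. Then (\ref{window}) gives $\beta\phi_{*i}/\mpl<3.4\times10^{-5}$. The condition on $z$ is satisfied, and the kicks contribute $23D<0.079$. By (\ref{wall}), the wall contributes at most $24/5^5<0.008$.

For the curvature term, $a''/a=a^2(\dot H+2H^2)$ and (\ref{Hdot}) give $\epsilon\le(2/\omega)\int H\,da$. The plasma obeys $a^4\rho\le{\cal S}TaA\le4.03\,a_i^4\rho_i$. By (\ref{excess}), the scalar adds less than $0.02\,a_i^4\rho_i$ to this. The integral is dominated by early times, and dust and $V_0$ add less than one per cent to it. Hence
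\begin{equation}
\epsilon\le\frac{5H_i}{\sqrt\kappa\,\phi_{*i}}\le\frac{21\,T_i}{\kappa^{1/4}\mpl}<10^{-3}.
\end{equation}
Substituting in (\ref{master}), we find
\begin{equation}
u\le u_i+0.09\le0.34 .
\label{ubound}
\end{equation}
By continuity $u$ can never reach $3/8$, so (\ref{ubound}) holds all the way to $t_f$.

During this period $\phi>\phi_*/2>10^4M$, and $\leff\le\kappa[1+8(\ell_m+\ell_W)]<2\kappa$. The modulus, which sets the scale of the non-polynomial interactions, stays more than $10^4$ times the plasma temperature. Moreover $\beta\phi_+(t_i)/\mpl<2\times10^{-4}$. By (\ref{twosided}) and (\ref{nosurf}), this bounds both the duration of any surf in e-folds and the fractional change in particle masses. The scalar redshifts as radiation, and before electron annihilation it is equivalent to
\begin{equation}
\Delta N_{\rm eff}\simeq\frac47\left(1+\frac43u^2\right)\Omega\,g_{s,i}\left(\frac{10.75}{g_{s,i}}\right)^{4/3}<0.08
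\end{equation}
extra neutrino species. For $T_i=1$ TeV the value is about $0.03$.

It remains to treat $t>t_f$, if $t_f$ lies in the past. At $t_f$ we have $\kappa\phi_*^4=625\kappa^{1/5}M^4\le M^4/16$. This is long after the last kick, so only dust carries a trace. The quantity
\begin{equation}
{\cal E}=\frac12|\dot\Phi|^2+W+\frac\kappa4\phi^4+\rho_m(A-1)
\end{equation}
then obeys $\dot{\cal E}=-3H[\,|\dot\Phi|^2+\rho_m(A-1)]\le0$. By (\ref{excess}) and (\ref{ubound}), its value at $t_f$ is below $0.9\,\kappa\phi_*^4<0.06M^4$, where the margin covers the small terms already bounded above. Thereafter $W\le{\cal E}<0.06M^4$, so $\phi>16M$ and $(M/\phi)^5<8\times10^{-7}$. The matter term in (\ref{leff}) is negligible, because $\beta\rho_m/\mpl=(\mu_m/T_i)D\,\kappa\phi_*^3<10^{-15}M^3$. This completes the proof.

The same estimate constrains fluctuations. Take $\kappa=10^{-20}$ and the expansion history just described. Down to $T=10$ keV, the terms (\ref{wall2}) add less than $10^{-12}$ to (\ref{master}). So (\ref{ubound}) holds through BBN for \emph{any} inhomogeneous data with $u_i\le1/4$, as long as $M\le\phi\le290\,\phi_*$ everywhere. By (\ref{udef}), the gradient energy is at most a fraction $4u^2/3$ of the energy of the orbit, which is about one per cent for small $u_i$. The fraction of space in which $\phi<\phi_*/2$ is at most $64u^2/9$. Parametric resonance may redistribute the excess energy among the modes, but it cannot exceed these limits.

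In the usual semiclassical treatment, vacuum fluctuations up to a physical wavenumber $k$ are represented by classical data with energy density $k^4/8\pi^2$. The dynamical frequencies are of order $\sqrt\kappa\,\phi_*$, and modes on that scale give only $u_i^2\sim\kappa$. At this level of description they cannot drain the background, in contrast to the rebound of \cite{kick1,kick2}.

\subsection{Screening}

Finally, consider static sources at rest in the rotating background. The ansatz $\Phi=\phi({\bf x})e^{i\nu t}$ solves the equation for $\theta$ identically, and leaves
\begin{equation}
\nabla^2\phi=W_{,\phi}+\kappa\phi^3-\nu^2\phi+\frac{\beta\rho}{\mpl}.
\label{static}
\end{equation}
Far from the sources, $\rho\to\rho_m$ and $\phi\to\phi_\infty$. There the right hand side vanishes and $\nu\phi_\infty^2=Q/a^3=\sqrt\kappa\,\phi_*^3$. For the parameters of Section \ref{sec:history}, $\beta\rho_m/\mpl\ll\kappa\phi_*^3$, so these conditions reduce to $(\phi_*/\phi_\infty)^6+(\phi_v/\phi_\infty)^5\simeq1$. Thus $\phi_\infty$ is within a factor $2^{1/5}$ of $\max(\phi_*,\phi_v)$.

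If $\rho\ge\rho_m$ everywhere, then $\phi\le\phi_\infty$ everywhere. To see this, note that at the ambient density $m^2$ in (\ref{m2}) is positive for all $\phi\ge\phi_\infty$, so $U_{,\phi}/\phi$ is increasing there. The right hand side of (\ref{static}) is therefore positive wherever $\phi>\phi_\infty$, which is impossible at a maximum of $\phi$. Today, (\ref{window}) gives
\begin{equation}
0<\ln A\le\frac{\beta\phi_\infty}{\mpl}\lesssim10^{-15}\left(\frac{10\ {\rm MeV}}{T_i}\right).
\end{equation}
This bounds the whole fifth force potential. It is far below the Newtonian potentials of the Sun, $2\times10^{-6}$, and of the Earth, $7\times10^{-10}$, so both are screened.

In the laboratory we can compare directly with the original model. Write (\ref{static}) as
\begin{equation}
\nabla^2\phi=(1-\delta)W_{,\phi}+\frac{\beta\rho}{\mpl},\qquad\delta=\frac{\kappa\phi^3-\nu^2\phi}{|W_{,\phi}|},
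\end{equation}
and suppose that $|\delta|\le\delta_0<1$ in the apparatus. Let $\psi_\pm$ be the ordinary chameleon profiles for the potentials $(1\pm\delta_0)W$, with the same boundary values as $\phi$. At a positive maximum of $\phi-\psi_+$ we would have
\begin{equation}
\nabla^2(\phi-\psi_+)\ge(1+\delta_0)\left[W_{,\phi}(\phi)-W_{,\phi}(\psi_+)\right]>0,
\end{equation}
since $W_{,\phi}$ is negative and increasing. This is a contradiction. The same argument applies to $\psi_--\phi$, so $\psi_-\le\phi\le\psi_+$.

For $M=2.4$ meV, the field in a metre-sized vacuum chamber is $\phi\lesssim1$ eV. Throughout (\ref{window}) we have $\nu^2\lesssim\kappa\phi_*^2<7\times10^{-19}\,{\rm eV}^2$ today, giving $\delta_0\lesssim10^{-5}$. The chamber field scales as $M^{5/3}$, so lowering $M$ does not increase $\delta_0$. Laboratory predictions based on these profiles, and the limits on $M$ and $\beta$ derived from them \cite{tests}, therefore carry over.

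\section{Conclusion}
\label{sec:concl}

A real chameleon with a runaway potential is driven into the wall by the Standard Model kicks. A DBI speed limit can delay the collision beyond BBN, but cold matter keeps pushing and the field still arrives with $K\gg M^4$. In addition, (\ref{dbirange}) shows that the DBI description covers the electroweak kick only for couplings of order one.

Giving the chameleon a phase removes the collision. On every charged homogeneous solution, and for arbitrary coupling and kicks, the field obeys (\ref{twosided}). A small quartic term stabilises the orbit, and the response to all the kicks is then bounded by (\ref{master}). In the window (\ref{window}), which is non-empty for
\begin{equation}
\beta\,T_i\lesssim10^9\ {\rm GeV},
\end{equation}
an open set of homogeneous solutions remains weakly coupled from $T_i$ until today, with negligible variation of particle masses and with local screening intact. This window is sufficient, and we have not tried to optimise it.

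Some questions remain open. We have treated the charge and the energy of the condensate as initial data. The Affleck--Dine mechanism is a natural candidate for their origin, but we have not built such a model. Our bound on fluctuations is classical and controls spatial averages. It does not exclude the field reaching the wall in a small region, and it omits perturbations of the metric and the fluid. Finally, the large loop corrections to a static chameleon inside very dense matter \cite{UHK} are a separate problem, which spin does not address.

\end{document}
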